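\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cB{\mathcal B}
\newcommand{\bp}{\textit{Proof}: }
\newcommand{\ep}{\hfill$\Box$}

\begin{document}

\begin{frontmatter}

\title{Thompson's group $F$ and the lamplighter groups have no regular
geodesic language over any generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every finite generating set of Thompson's group $F$, no
regular language of geodesics contains a representative of each group element.
We prove the same statement for the lamplighter groups, and more generally for
$H\wr\Z$ with $H$ nontrivial and finitely generated. In particular, these groups
have infinitely many cone types with respect to every finite generating set.
This removes the restriction to particular generating sets from theorems of
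Cleary, Elder and Taback.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

This article concerns geodesic words in Thompson's group
$$F=\langle x_0,x_1,x_2,\ldots \mid x_i^{-1}x_jx_i=x_{j+1}\ \text{for}\ i<j\rangle$$
and in the lamplighter groups $L_m=\Z_m\wr\Z$. Cleary, Elder and Taback
\cite{CET} showed that these groups have no regular language of geodesics, and
infinitely many cone types, when $F$ is generated by $\{x_0,x_1\}$, $L_m$ by
$\{a,t\}$, or $L_2$ by $\{t,ta\}$.

We prove that the choice of generators is irrelevant. Let $G$ be $F$, or
$H\wr\Z$ for a nontrivial finitely generated group $H$. The following hold with
respect to {\em every} finite generating set of $G$.
\begin{itemize}
\item No regular language of geodesic words represents all the elements of $G$
(Theorems \ref{thm:lamp} and \ref{thm:F}).
\item The group $G$ has infinitely many cone types, and none of its shortlex
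languages is regular (Corollary \ref{cor:cones}).
\end{itemize}

In general these properties do depend on the generating set, even for virtually
abelian groups, as Neumann and Shapiro showed \cite{NS95,NS97}. The word
``geodesic'' cannot be omitted from the first statement, since Guba and Sapir
\cite{GS} found a regular normal form for $F$. For $L_m$, ``regular'' cannot be
replaced by ``context-free'' \cite{CET}.

The proofs in \cite{CET} rest on exact formulas for word length, which in $F$
produce the seesaw elements of Cleary and Taback \cite{CT}. Wladis \cite{W}
extended this approach to the groups $F(p+1)$ with their standard generators.
Bagnoud and Bodart \cite{BB} proved that the complete growth series of
$G=H\wr\Z$ is not $\mathbb NG$-rational when the generating set consists of $t$
and generators of $H$. A recent preprint \cite{notaut} announces that $F$ is not
automatic. That statement concerns regular languages with the fellow traveller
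property, which is not assumed here, and we make no use of it.

For an arbitrary generating set we have no length formula to work with. In
$H\wr\Z$ a short surgery argument takes its place. In $F$ we use a counting
argument instead, and this occupies most of the article.

\section{Regular languages and cone types}\label{sec:defn}

Generating sets $S$ are finite and, as usual, are taken together with their
inverses. A word $w\in S^*$ has length $\ell(w)$ and represents an element
$\bar w$. We write $|g|$ for the word length of $g$, and $d(g,h)=|g^{-1}h|$.
A word is {\em $C$-geodesic} if $\ell(w)\le|\bar w|+C$, and {\em geodesic} if it
is $0$-geodesic. Subwords always consist of consecutive letters, and a subword of
a $C$-geodesic word is $C$-geodesic. We say that $w$ {\em passes within $R$ of
$g$} if $d(\bar v,g)\le R$ for some prefix $v$ of $w$. If $\phi$ is a
homomorphism, we abbreviate $\phi(\bar w)$ to $\phi(w)$.

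\begin{defn}[Language of geodesics]
A {\em language of geodesics} for $(G,S)$ is a set of geodesic words in which
every element of $G$ has at least one representative. It is {\em regular} if it
is the set of words accepted by a deterministic finite state automaton.
\end{defn}

\begin{defn}[Cone type]
The {\em cone type} of $g\in G$ is the set of words $w$ with
$|g\bar w|=|g|+\ell(w)$.
\end{defn}

If there are finitely many cone types, then they serve as the accept states of an
automaton recognizing the set of all geodesic words; see \cite{NS95}.

We use regularity only through the following form of the Pumping Lemma.

\begin{lem}\label{lem:pump}
Suppose that an automaton with $Q$ states accepts only geodesic words. Let
$\phi:G\to\Z$ be a homomorphism with $|\phi|\le\rho$ on $S$. If an accepted word
$w$ has a subword $v$ with $\phi(v)>\rho Q$, then $w=w_0yz$, where $y$ lies
inside $v$, $\phi(y)>0$, and $y^kz$ is geodesic for all $k\ge0$.
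\end{lem}

\bp At least $Q+1$ prefixes of $v$ have a larger value of $\phi$ than all shorter
prefixes. While reading $w$, the automaton is in the same state at the ends of
two of them. Let $y$ be the subword between these ends. Then $w_0y^kz$ is
accepted, so its subword $y^kz$ is geodesic.
\ep

\section{Geodesic languages for the lamplighter groups in an arbitrary
generating set}\label{sec:lamp}

We view an element of $H\wr\Z$ as a finitely supported row of lamps, with states
in $H$, together with a cursor. The cursor position is a homomorphism $\phi$ to
$\Z$. Let $t$ generate the factor $\Z$, fix $1\neq a\in H$, and put
$a_n=t^nat^{-n}$.

We test the automaton on the elements $a_{-n}a_n$, which are also used in
\cite{CET,BB}, and as in those papers we pump a loop near one end of the word.
The new point is that the pumped word can be shortened without knowing what the
geodesics are.

\begin{thm}\label{thm:lamp}
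Let $H$ be a nontrivial finitely generated group. Then $H\wr\Z$ has no regular
language of geodesics with respect to any finite generating set $S$.
\end{thm}

\bp Suppose that such a language is accepted by an automaton with $Q$ states.
Choose $\rho\geq 1$ so that each letter moves the cursor by at most $\rho$, and
changes only lamps within $\rho$ of the position at which it is read. Let $n$ be
large; all implied constants are independent of $n$.

Let $w$ be an accepted word for $a_{-n}a_n$, so that $\ell(w)=O(n)$. Let $v$ be
its shortest prefix with $|\phi(v)|>\rho Q$. Reflecting the row of lamps if
necessary, we may assume that $\phi(v)>0$. Write $w=w_0yz$ as in Lemma
\ref{lem:pump}. The cursor stays at positions $\ge-\rho Q$ while $w_0y$ is read.

By averaging, there is an integer $c\in[-n/2,-n/4]$ such that only $O(1)$ letters
of $w$ are read within $2\rho$ of $c$. Call a letter {\em low} if it is read at a
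position less than $c$. All low letters lie in $z$. There are at least
$n/(2\rho)-1$ of them, because the lamp at $-n$ is changed and the cursor ends at
$0$. A maximal run of low letters starts in $[c-\rho,c)$ and ends in
$[c,c+\rho)$, so there are $O(1)$ such runs.

Replace each run by the power of $t$ with the same displacement. The resulting
product agrees with $a_n$ except at the lamps in $[c-\rho,c+\rho]$, each of which
is changed only $O(1)$ times. Immediately after the last surviving letter which
is read within $2\rho$ of $c$, insert the element which switches these lamps off.
It has length $O(1)$, and no later letter affects these lamps. We obtain a word
$z'$ with
$$\overline{w_0yz'}=a_n,\qquad \ell(z')\le\ell(z)-\frac{n}{2\rho}+O(1).$$
Since $w_0y$ does not change the lamp at $-n$, we have $\bar z=a_{-j}\bar z'$,
where $j=n+\phi(w_0y)$.

Now read $y^k$, with $k$ large, from the position $-k\phi(y)$ to the position
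$0$. Just after the last letter which is read at a position $\le -j+\rho$, the
cursor is within $2\rho$ of $-j$, and the lamp at $-j$ is not changed again.
Multiplying that lamp by $a$ at this moment shows that
$|\bar y^ka_{-j}|\le k\ell(y)+O(1)$. Hence
$$|\bar y^k\bar z|\le k\ell(y)+\ell(z')+O(1)<\ell(y^kz)$$
when $n$ is large. This contradicts Lemma \ref{lem:pump}.
\ep

\section{Geodesic languages for Thompson's group $F$ in an arbitrary generating
set}\label{sec:F}

\begin{thm}\label{thm:F}
Thompson's group $F$ has no regular language of geodesics with respect to any
finite generating set.
\end{thm}

The proof ends in the same way as that of Theorem \ref{thm:lamp}. The logarithm
$\psi$ of the slope at $1$ plays the part of the cursor, and a generator $x_\nu$
of large index plays the part of a distant lamp. We need an accepted word along
which $\psi$ first drops by a large amount, and which only afterwards makes a
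costly detour to produce $x_\nu$.

The difficulty is to force this behaviour. A generator may act on several parts
of the interval at once, so a geodesic might make the detour first, or make it
simultaneously with other work. To prevent this we construct elements with marked
prefixes, called gates, such that every nearly geodesic path comes close to most
of the gates. They are random products in a free submonoid of $F$, with
probabilities supplied by divergent growth series.

We fix a finite generating set $S$ of $F$ for the rest of this section.

\subsection{Carets and slopes}

We refer to Cannon, Floyd and Parry \cite{CFP} for the basic properties of $F$.
We let $F$ act on $[0,1]$ on the right. A {\em standard interval} is a
subinterval of the form $[i2^{-n},(i+1)2^{-n}]$. We say that $g$ is {\em rigid}
on a standard interval if it maps it affinely onto a standard interval. Recall
that any interval with dyadic endpoints can be mapped onto any other by a
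piecewise linear homeomorphism with dyadic breakpoints and slopes in $2^{\Z}$.
We write $I^\circ$ for an interval $I$ with its endpoints removed.

Let $D(g)$ be the set of midpoints of the standard intervals on which $g$ is not
rigid, and let $N(g)$ be its cardinality. Thus $D(g)$ is the set of division
points of the domain tree in the reduced tree pair diagram of $g$, and $N(g)$ is
the number of carets in each tree. We use two elementary facts.
\begin{itemize}
\item[(D1)] An element $g$ is rigid on a standard interval $I$ if and only if
$D(g)$ misses $I^\circ$. If it is not rigid on $I$, then $D(g)$ contains the
endpoints of $I$ other than $0$ and $1$.
\item[(D2)] $D(g^{-1})=D(g)g$ and $D(gh)\subseteq D(g)\cup D(h)g^{-1}$.
\end{itemize}
For (D1), note that these endpoints are midpoints of standard intervals
containing $I$. The inclusion in (D2) expresses the multiplication of diagrams by
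passing to a common refinement. By (D2), $N(g^{-1})=N(g)$ and
$N(gh)\le N(g)+N(h)$. Moreover the sets $\Delta(g,h)=D(g^{-1}h)g^{-1}$ satisfy
\begin{equation}\label{eq:triangle}
\Delta(g,h)=\Delta(h,g),\qquad \Delta(f,h)\subseteq\Delta(f,g)\cup\Delta(g,h).
\end{equation}
Counting trees shows that at most $16^n$ elements have $N(g)=n$.

Define homomorphisms $F\to\Z$ by
$$\chi(g)=-\log_2g'(0),\qquad\psi(g)=\log_2g'(1).$$
Both are bounded in absolute value by $N(g)$. A {\em character} is a real linear
combination of $\chi$ and $\psi$. Put $\rho=\max_{u\in S}N(u)$. Each letter is
rigid on all standard intervals of length at most $2^{-\rho}$.

Let $E_n=[1-2^{-n},1]$. The generator $x_0$ maps $[0,\frac14]$,
$[\frac14,\frac12]$, $[\frac12,1]$ rigidly onto $[0,\frac12]$,
$[\frac12,\frac34]$, $[\frac34,1]$, and $x_n$ is the affine copy of $x_0$
supported on $E_n$. If $g$ is rigid on $E_n$, then
\begin{equation}\label{eq:conj}
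g^{-1}x_jg=x_{j-\psi(g)}\qquad\text{for all } j\ge n.
\end{equation}
Put $c=\max_{0\le i\le\rho}|x_i|$.

\begin{lem}\label{lem:ends}
Let $w$ be a word and let $n\ge\rho$.
\begin{itemize}
\item[(a)] If every proper prefix of $w$ has $\psi\le n-\rho$, then $\bar w$ is
rigid on $E_n$. If every prefix has $\chi\ge0$, then $\bar w$ is rigid on
$[0,2^{-\rho}]$.
\item[(b)] If some prefix of $w$ has $\psi>n-\rho$, and $v$ is the shortest such
prefix, then $\bar v^{-1}x_n\bar v$ and $\bar v^{-1}x_{n+1}\bar v$ have length at
most $c$.
\end{itemize}
\end{lem}

\bp For (a), each proper prefix maps the given interval rigidly onto an interval
of length at most $2^{-\rho}$, by induction, and the next letter is rigid on that
interval. For (b), apply (a) and (\ref{eq:conj}) to $v$, noting that
$0\le n-\psi(v)<\rho$.
\ep

The next lemma provides a detour of approximately prescribed cost.

\begin{lem}\label{lem:detour}
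Suppose that $g^{-1}$ is rigid on $E_1$, that $\psi(g)\ge\rho$, and that
$K\ge c$. Then there is $\nu>\psi(g)$ such that
$$|g|+K<|x_\nu g|\le|g|+K+2c.$$
Every word for $x_\nu g$ has a prefix with $\psi>\nu-\rho$.
\end{lem}

\bp For every $\nu>\psi(g)$, the element $g$ is rigid on $E_\nu$, so $x_\nu g$ is
not. Lemma \ref{lem:ends}(a) gives the last assertion for all such $\nu$. In a
geodesic for $x_\nu g$, insert a word for $\bar v^{-1}x_{\nu+1}x_\nu^{-1}\bar v$
after the prefix $v$ of Lemma \ref{lem:ends}(b). This shows that
$|x_{\nu+1}g|\le|x_\nu g|+2c$. Finally, $|x_{\psi(g)+1}g|=|gx_1|\le|g|+c$, and
$|x_\nu g|$ is unbounded as $\nu$ grows.
\ep

\subsection{Two free submonoids}

Let $J_+=[0,\frac12]$ and $J_-=[\frac14,\frac12]$. The {\em outer intervals} are
$[\frac12,1]$ in the first case, and $[0,\frac14]$ and $[\frac12,1]$ in the
second. We omit the sign in statements which apply to both cases.

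\begin{defn}
Let $M=M_\pm$ be the set of $g\in F$ such that $g$ is rigid on $J$, $g^{-1}$ is
rigid on each outer interval, and $Jg\subseteq J$.
\end{defn}

The condition $Jg\subseteq J$ says equivalently that $g^{-1}$ maps each outer
interval into itself. It follows that $M$ is a monoid. We have $\psi\ge0$ on both
monoids, $\chi\ge0$ on $M_+$, and $\chi\le0$ on $M_-$. If $p,q\in M$ and
$I=Jp^{-1}$, then (D1) gives
\begin{equation}\label{eq:sep}
D(p)\subseteq I,\qquad \Delta(p,pq)\cap I^\circ=\emptyset .
\end{equation}

We single out an element $m=m_\pm$ of $M$. Let $m_+=x_0^{-1}$, and let $m_-$ be
the map which interpolates linearly between
$$\textstyle 0,\frac18,\frac14,\frac12,\frac58,\frac34,1\quad\longmapsto\quad
0,\frac14,\frac5{16},\frac{11}{32},\frac38,\frac12,1 .$$
In both cases $\psi(m)=1$, and $m$ moves each endpoint of $J$ other than $0$.

\begin{lem}\label{lem:free}
The monoid $M$ is free, and $m$ is one of its free generators. For $p,q\in M$ we
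have $N(pq)\ge N(p)+N(q)-4$.
\end{lem}

\bp The binary logarithm of the factor by which an element contracts $J$ is a
homomorphism $M\to\mathbb N$ which vanishes only at $1$. So every element is a
product of irreducible ones.

Suppose that $pq=p'q'$ in $M$. The standard intervals $Jq$ and $Jq'$ both contain
$Jpq$, so they are nested, say $Jq\subseteq Jq'$. Put $f=qq'^{-1}=p^{-1}p'$. The
first expression shows that $f$ is rigid on $J$ and that $Jf\subseteq J$. Hence
$Op'^{-1}\subseteq Op^{-1}$ for each outer interval $O$. Since $p$ is rigid on
$Op^{-1}$, the element $f^{-1}=p'^{-1}p$ is rigid on $O$. Thus $f\in M$ and
$p'=pf$. In particular, $p=p'$ if both are irreducible, so factorizations into
irreducibles are unique.

If $m=pq$ with $p,q\ne1$, then $Jq$ is a standard interval strictly between $Jm$
and $J$. For $m_+$ there is no such interval. For $m_-$ there are two, and both
have right endpoint $\frac38$. Then
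$[\frac12,1]p^{-1}=[\frac38,1]m^{-1}=[\frac58,1]$, which is not standard. So $m$
is irreducible.

By (\ref{eq:triangle}), $D(pq)$ contains the symmetric difference of $D(p)$ and
$\Delta(p,pq)$. By (\ref{eq:sep}), these sets have at most two common points.
\ep

\begin{defn}[Gate]
A {\em gate} of $g\in M$ is a prefix of $g$, in the free monoid $M$, which ends
with the generator $m$. We write $r(g)$ for the number of gates of $g$.
\end{defn}

The function $r$ is additive, and $r\le\psi$. We now show that a path to $g$
wastes at least one caret for each gate which it avoids.

\begin{lem}\label{lem:gate}
Let $g\in M$ and $g=v_1\cdots v_k$ with $v_j\in F$. Put $h_j=v_1\cdots v_j$. For
all but at most $\sum_jN(v_j)-N(g)$ of the gates $p$ of $g$, there is
$j\in\{1,\ldots,k\}$ with
$$N(p^{-1}h_{j-1})\le N(v_j)+2 .$$
\end{lem}

\bp The sets $\Delta_j=\Delta(h_{j-1},h_j)$ have cardinalities $N(v_j)$ and cover
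$D(g)$. So at most $\sum_j N(v_j)-N(g)$ points lie in more than one of them.
Associate to each gate $p$ the nonzero endpoints of $Jp^{-1}$. As $p$ runs
through the prefixes of $g$ these endpoints move weakly outwards, and they move
strictly at each occurrence of $m$. Thus different gates have disjoint sets of
associated points. It suffices to treat a gate $p$ whose associated points each
lie in at most one $\Delta_j$.

Put $I=Jp^{-1}$, and let $j\ge1$ be least such that $\Delta(h_j,g)$ misses
$I^\circ$. We claim that $D(h_{j-1})\subseteq I$. This is clear if $j=1$.
Otherwise the set $D(g^{-1}h_{j-1})=\Delta(h_{j-1},g)g$ meets the interior of
$Ig=J(p^{-1}g)$, which is a standard interval. By (D1), $\Delta(h_{j-1},g)$
contains the points associated to $p$. Each of these therefore lies in some
$\Delta_i$ with $i\ge j$, hence in no $\Delta_i$ with $i<j$, and hence not in
$D(h_{j-1})$. Applying (D1) to the standard intervals $Op^{-1}$, with $O$ outer,
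proves the claim.

By (\ref{eq:triangle}) and (\ref{eq:sep}), we now have
$\Delta(p,h_{j-1})\subseteq D(p)\cup D(h_{j-1})\subseteq I$. We also have
$$\Delta(p,h_{j-1})\subseteq\Delta(p,g)\cup\Delta(g,h_j)\cup\Delta_j,$$
and the first two sets on the right miss $I^\circ$. So each point of
$\Delta(p,h_{j-1})$ lies in $\Delta_j$ or is an endpoint of $I$.
\ep

\subsection{Weighted growth series}

For a character $\tau$ and $s>0$, define the {\em weight} of $g\in F$ by
$$W_{\tau,s}(g)=e^{N(g)+\tau(g)-s|g|}.$$
The weight of a set is the sum of the weights of its elements. Multiplying on
either side by a fixed element changes weights by a bounded factor. By Lemma
\ref{lem:free},
\begin{equation}\label{eq:super}
W_{\tau,s}(pq)\ge e^{-4}\,W_{\tau,s}(p)\,W_{\tau,s}(q)\qquad\text{for } p,q\in M.
\end{equation}

For a language $\cL\subseteq S^*$, let $Z_n(\cL,\tau)$ be the sum of
$e^{N(g)+\tau(g)}$ over the {\em distinct} elements $g$ represented by words of
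length $n$ in $\cL$. Put
$$\Sigma_{\tau,s}(\cL)=\sum_{n\ge0}Z_n(\cL,\tau)e^{-sn}.$$
This is subadditive under union and submultiplicative under concatenation of
languages. Writing $\bar\cL$ for the image of $\cL$ in $F$, we have
\begin{equation}\label{eq:compare}
(1-e^{-s})\,\Sigma_{\tau,s}(\cL)\le W_{\tau,s}(\bar\cL)\le\Sigma_{\tau,s}(\cL).
\end{equation}

Fix a word $y_0$ for $x_0^{-1}x_1$, so that $\chi(y_0)=1$ and $\psi(y_0)=0$. Call
$\cL$ {\em admissible} if it is closed under taking subwords and contains $y_0^n$
for all $n\in\Z$. In this case $Z_n(\cL,\tau)$ is submultiplicative in $n$, so we
may define
$$P(\cL,\tau)=\lim_{n\to\infty}\tfrac1n\log Z_n(\cL,\tau)
=\inf_{n\ge1}\tfrac1n\log Z_n(\cL,\tau).$$
This is a Lipschitz function of $\tau$. The series $\Sigma_{\tau,s}(\cL)$
converges for $s>P(\cL,\tau)$ and diverges at $s=P(\cL,\tau)$. Since
$N(\bar y_0^{\,n})\ge|n|$, we have
\begin{equation}\label{eq:Plower}
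P(\cL,\tau)\ge\frac{1+|\tau(y_0)|}{\ell(y_0)}>0 .
\end{equation}

For an integer $k\ge0$ we use the following languages.
\begin{itemize}
\item $\cL_k$ consists of the words all of whose subwords have $\psi\ge-k$.
\item $\cB_k$ consists of the words all of whose subwords have $|\psi|\le k$.
\item $\cU_k^+$ consists of the words all of whose suffixes have $\psi\ge-k$, and
all of whose prefixes have $\chi\ge0$.
\item $\cU_k^-$ consists of the words all of whose suffixes have $\psi\ge-k$ and
$\chi\le0$.
\end{itemize}
The languages $\cL_k$ and $\cB_k$ are admissible when $k\ge A_0:=\rho\ell(y_0)$.
Cutting a word after a prefix on which $\chi$ is least shows that
\begin{equation}\label{eq:cut}
\cL_k\subseteq\cU_k^-\,\cU_k^+ .
\end{equation}
Our next aim is to transfer divergence at the critical exponent from a language
to one of the free monoids. The idea of doing so by cutting at an extreme height
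comes from the study of bridges of self-avoiding walks by Hammersley and Welsh
\cite{HW} and Kesten \cite{K}.

\begin{lem}\label{lem:transfer}
Let $\cL$ be admissible, let $s=P(\cL,\tau)$, and let $\epsilon$ be a sign. If
$\Sigma_{\tau,s}(\cL\cap\cU_k^\epsilon)=\infty$, then there are $f_1,f_2\in F$
with $W_{\tau,s}(M_\epsilon\cap f_1\bar\cL f_2)=\infty$. If $\cL\subseteq\cL_k$,
then this hypothesis holds for at least one sign.
\end{lem}

\bp The last assertion follows from (\ref{eq:cut}) and the divergence of
$\Sigma_{\tau,s}(\cL)$.

For $w\in\cU_k^\epsilon$, Lemma \ref{lem:ends}(a) shows that $\bar w^{-1}$ is
rigid on $E_{k+\rho}$, with slope at most $2^k$. If $\epsilon=+$, it also shows
that $\bar w$ is rigid on $[0,2^{-\rho}]$, with slope at most $1$. Then
$m^{k+\rho}\bar wm^{k+\rho}\in M_+$, and (\ref{eq:compare}) finishes this case.

Let $\epsilon=-$. Now $\bar w^{-1}$ is rigid on $[0,2^{-\rho}]$, with slope at
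most $1$, but we still need an interval to play the part of $J$. Let $\cV$
consist of the words in $\cL\cap\cU_k^-$ which represent elements rigid on at
least one standard interval of length $2^{-\rho}$. If $g$ is rigid on no such
interval and $u\in S$, then $D(u^{-1})\subseteq D(g)$. By (D2),
$D(ug)\subseteq D(g)u^{-1}$, so $N(ug)\le N(g)$. Hence, if $v$ is the longest
suffix in $\cV$ of a word $w\in\cL\cap\cU_k^-$, then
$N(\bar w)\le N(\bar v)+\rho$. This gives
$$\Sigma_{\tau,s}(\cL\cap\cU_k^-)\le e^\rho\,\Sigma'\,\Sigma_{\tau,s}(\cV),$$
where $\Sigma'$ is the series $\Sigma_{\tau,s}(\cL)$ with the factors $e^{N(g)}$
omitted.

The series $\Sigma'$ converges. Indeed, choose $\kappa\geq 0$ with
$|\tau|\le\kappa N$. The terms with $N(g)\le\delta n$ contribute at most
$\sum_n(\delta n+1)(16e^\kappa)^{\delta n}e^{-sn}$, which is finite for small
$\delta>0$. The others contribute at most $\Sigma_{\tau,s+\delta}(\cL)<\infty$.
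Therefore $\Sigma_{\tau,s}(\cV)=\infty$. By the pigeonhole principle, we can pass
to a sublanguage $\cV'$ with divergent series whose elements are all rigid on one
standard interval $I$.

Choose $f\in F$ which maps $J$ rigidly onto a standard subinterval of $I$. The
element $m^{-j}$ shrinks each outer interval rigidly, by the factor $2^{-j}$,
towards $0$ or $1$. So there is a $j$ such that, for all $v\in\cV'$, the inverse
of $f\bar vm^j$ maps each outer interval rigidly into itself. Choose $i$ so that
$m^j$ is rigid on all standard intervals of length at most $2^{-i}$. The element
$m^if\bar v$ maps $J$ rigidly onto such an interval. Thus
$m^if\bar vm^j\in M_-$ for all $v\in\cV'$, and (\ref{eq:compare}) applies.
\ep

The language $S^*$ is not contained in any $\cL_k$, but we can treat it for a
suitable character.

\begin{lem}\label{lem:allwords}
There are a multiple $\tau_*$ of $\psi$ and a sign $\epsilon$ such that
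$W_{\tau_*,s_*}(M_\epsilon)=\infty$, where $s_*=P(S^*,\tau_*)$.
\end{lem}

\bp Put $\omega=\max_{u\in S}\psi(u)\ge1$, $B=\rho+\log\#S$,
$\Theta=(\rho+1)(8B+4)$ and $\tau_*=\Theta\psi$. Then
$\Theta\omega\le s_*\le\Theta\omega+B$. By Lemma \ref{lem:transfer}, it suffices
to obtain a contradiction from the assumption that
$\Sigma_{\tau_*,s_*}(\cU_0^\pm)$ are both finite. Let $s_*<s\le s_*+1$ and write
$\Sigma=\Sigma_{\tau_*,s}$. Implied constants will be independent of $s$ and of
the integer $j\geq 0$.

If every word $w$ of a language $\cV$ satisfies
$\psi(w)\le(\omega-\frac1{\rho+1})\ell(w)-j$, then
\begin{equation}\label{eq:slow}
\Sigma(\cV)\le e^{-\Theta j}\sum_{n\ge0}e^{(B-\Theta/(\rho+1))n}\le2e^{-\Theta j}.
\end{equation}

We claim that $\Sigma(\cU_j^\epsilon)=O(e^{(2B+1)j})$ for each sign $\epsilon$.
Suppose first that some letter $u$ has $\psi(u)=\omega$ and $\epsilon\chi(u)\ge0$.
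Then $\cU_j^\epsilon u^j\subseteq\cU_0^\epsilon$. Appending $u$ multiplies each
term of the series by at least $e^{-\rho+\Theta\omega-s}\ge e^{-2B-1}$, and the
claim follows. Suppose next that there is no such letter. A word
$w\in\cU_j^\epsilon$ has $\epsilon\chi(w)\ge0$, so at least $\ell(w)/(\rho+1)$ of
its letters have $\psi<\omega$. Then $\Sigma(\cU_j^\epsilon)\le2$, by the case
$j=0$ of (\ref{eq:slow}).

Put $T=\Sigma(S^*)$, so that $1\le T<\infty$. A word outside $\cL_j$ has a
subword with $\psi<-j$. Thus (\ref{eq:cut}) and (\ref{eq:slow}) give
$$T\le\Sigma(\cU_j^-)\Sigma(\cU_j^+)+2e^{-\Theta j}T^2 .$$
Take $j=\lceil\Theta^{-1}\log(4T)\rceil$. The last term is then at most $T/2$, so
$T=O(e^{(4B+2)j})=O(T^{1/2})$. Hence $T$ stays bounded as $s$ decreases to $s_*$.
This contradicts the divergence of $\Sigma_{\tau_*,s_*}(S^*)$.
\ep

We now deform $\tau_*$ to a character for which $M$ grows strictly faster than
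$\cL_A$. This gap is what will force $\psi$ to drop along geodesics.

\begin{prop}\label{prop:path}
Let $A\ge A_0$. There are a monoid $M\in\{M_+,M_-\}$ and a continuous path of
characters $\sigma_t$, $0\le t\le1$, with the following properties, where
$P_t=P(\cL_A,\sigma_t)$.
\begin{itemize}
\item[(a)] $W_{\sigma_t,P_t}(M)=\infty$ for every $t$.
\item[(b)] $W_{\sigma_1,s}(M)=\infty$ for $s=P(S^*,\sigma_1)$.
\item[(c)] $W_{\sigma_0,s}(Y)=\infty$ for some $s>P_0$ and some $Y\subseteq M$ on
which $\psi$ is constant.
\end{itemize}
\end{prop}

\bp Take $\tau_*$, $s_*$ and $M=M_\epsilon$ from Lemma \ref{lem:allwords}. For
$\alpha,\theta\ge0$ put
$$\tau_{\alpha,\theta}=\tau_*+\alpha\epsilon\chi-\theta\psi .$$
Fix $\alpha_1=s_*\ell(y_0)$. Our path runs from $\sigma_0=\tau_{\alpha_1,\theta_1}$
to $\tau_{\alpha_1,0}$ by decreasing $\theta$, and then to $\sigma_1=\tau_*$ by
decreasing $\alpha$. The number $\theta_1$ will be chosen below. Property (b) is
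immediate.

On $M_{-\epsilon}$ we have $\tau_{\alpha,\theta}\le\tau_*$, so
$W_{\tau_{\alpha,\theta},s}(M_{-\epsilon})<\infty$ for $s>s_*$. Consequently, when
Lemma \ref{lem:transfer} is applied with $P(\cL,\tau_{\alpha,\theta})>s_*$, the
sign which it produces is $\epsilon$. This proves (a) whenever $P_t>s_*$. By
(\ref{eq:Plower}), this covers the part of the path where $\alpha=\alpha_1$. In
the remaining case $\theta=0$ and $P_t\le s_*$. Then $\sigma_t\ge\tau_*$ on $M$,
so (a) follows from (b).

For (c), put $\tau=\tau_{\alpha_1,0}$, $\cB=\cB_{3A}$ and $s_0=P(\cB,\tau)$. Again
$s_0>s_*$ by (\ref{eq:Plower}). Apply Lemma \ref{lem:transfer} to $\cB$. Since
$\psi$ is bounded on $\cB$, there is a $k$ for which
$$Y=\{g\in M:\psi(g)=k\}\qquad\text{satisfies}\qquad W_{\tau,s_0}(Y)=\infty.$$
Multiplying by $m$, we may assume that $k\ge1$. Choose $f\in F$ which is the
identity on $[0,\frac12]$ and maps $E_{k+1}$ rigidly onto $E_{2k+2}$. For
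$p,q\in Y$, the inverse of $pmq$ maps $E_1$ rigidly onto $E_{2k+2}$, so
$fpmq\in Y$. The map $(p,q)\mapsto fpmq$ is injective, because $p$ is the longest
prefix of $pmq$ with $\psi=k$. By (\ref{eq:super}), there is $\delta>0$ such that
$$W_{\tau,s}(Y)\ge\delta\,W_{\tau,s}(Y)^2\qquad\text{for } s_0\le s\le s_0+1 .$$
In this range $W_{\tau,s}(Y)$ is therefore either infinite or at most $1/\delta$.
It is infinite at $s_0$, so by monotone convergence it is infinite for some
$s>s_0$. For this $s$ we have $W_{\tau-\theta\psi,s}(Y)=\infty$ for every
$\theta$. It remains to find $\theta_1$ with $P(\cL_A,\tau-\theta_1\psi)<s$.

Cut a word $w\in\cL_A$ of length $nl$ into $l$ blocks of length $n$. A block
outside $\cB$ has a subword with $\psi>3A$, so the block has $\psi\ge A+1$. If
there are $j$ such blocks, the rest of $w$ consists of at most $j+1$ subwords, and
so $\psi(w)\ge j(A+1)-(j+1)A=j-A$. It follows that
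$$Z_{nl}(\cL_A,\tau-\theta\psi)\le
e^{\theta A}\left(Z_n(\cB,\tau)+e^{-\theta}Z_n(S^*,\tau)\right)^l .$$
Choose $n$ with $Z_n(\cB,\tau)<e^{sn}$, and then $\theta=\theta_1$ so that the
expression in parentheses is less than $e^{sn}$. Letting $l\to\infty$ completes
the proof.
\ep

\subsection{Paths through the gates}

A {\em $C$-approximation} to $g$ is a $C$-geodesic word $w$ with
$d(\bar w,g)\le C$. The factor $e^{N(g)}$ was included in the weight so that Lemma
\ref{lem:gate} would yield the following estimate.

\begin{lem}\label{lem:count}
Let $\cL$ be admissible and let $s>P(\cL,\tau)$. There is $R_0$ such that the
following holds for every $C$. Let $X$ be the set of $g\in M$ which have a
$C$-approximation in $\cL$. Let $\mu(g)$ be the largest number of gates of $g$
which such an approximation fails to pass within $R_0$ of. Then
$$\sum_{g\in X}e^{\mu(g)}\,W_{\tau,s}(g)<\infty .$$
\end{lem}

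\bp Choose $b$ with $Z_b(\cL,\tau)<e^{sb}$. Let $R_0$ be the largest word length
of an element with $N\le\rho b+2$. Implied constants below may depend on $C$, but
not on $g$.

For $g\in X$, take an approximation $w\in\cL$ which attains $\mu(g)$. Let
$v_1,\ldots,v_k$ be the elements represented by its successive blocks of length
$b$, where $k=\lfloor\ell(w)/b\rfloor$. Then $g=v_1\cdots v_kv_{k+1}$ with
$|v_{k+1}|\le b+C$, and $|g|\ge kb-2C$. Apply Lemma \ref{lem:gate} to this
factorization. The word $w$ passes within $R_0$ of each gate for which the
conclusion holds with $j\le k$. It holds with $j=k+1$ for only $O(1)$ gates. Hence
$$\mu(g)+N(g)\le\sum_{j=1}^kN(v_j)+O(1),$$
and therefore
$$e^{\mu(g)}W_{\tau,s}(g)\le O(1)\prod_{j=1}^ke^{N(v_j)+\tau(v_j)-sb}.$$
The tuple $(v_1,\ldots,v_{k+1})$ determines $g$, and there are $O(1)$ choices of
$v_{k+1}$. So the sum is at most $O(1)\sum_k(Z_b(\cL,\tau)e^{-sb})^k<\infty$.
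\ep

We can now construct the elements on which the automaton will be tested. It is
important that $R$ is chosen before $C$.

\begin{prop}\label{prop:test}
Let $A\ge A_0$, and let $M$ be as in Proposition \ref{prop:path}. There is $R$
such that, for every $C\ge R$, there are integers $n_0\le n_*$ and elements
$g_1,g_2,\ldots\in M$ with $\psi(g_i)\ge i$ which have the following properties.
\begin{itemize}
\item[(a)] No $C$-geodesic word in $\cL_A$ passes within $R$ of any $g_i$ with
$i\ge n_0$.
\item[(b)] If two $C$-geodesic words pass within $R$ of $g_n$, where $n\ge n_0$,
then both pass within $R$ of the same $g_i$ for some $i$ with $n_0\le i\le n_*$.
\end{itemize}
\end{prop}

\bp We divide the proof into three steps.

{\em Step 1: a chain of probability measures.} For $r\ge1$, let $M^{(r)}$ be the
set of elements of $Mm$ with exactly $r$ gates. A {\em source} is a finitely
supported probability measure $\pi$ on some $M^{(r)}$. We say that it is
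{\em $\beta$-rich} at $(\tau,s)$ if
$$\pi(a)<e^{\beta r-4}\,W_{\tau,s}(a)\qquad\text{for all $a$ in its support.}$$
This condition is open in $(\tau,s)$, and persists when $s$ decreases or $\beta$
increases. If $W_{\tau,s}(M^{(r)})>e^{4-\beta r}$, then normalizing the weights on
a large finite subset of $M^{(r)}$ gives a $\beta$-rich source. Since
$\sum_re^{4-r/10}$ converges, a $\frac1{10}$-rich source exists whenever
$W_{\tau,s}(M)=\infty$.

For a source $\pi$, let $U_\pi$ be the set of $t\in[0,1]$ such that $\pi$ is
$\frac1{10}$-rich at $(\sigma_t,P_t)$. By Proposition \ref{prop:path}(a), these
open sets cover $[0,1]$. The number of gates is bounded on the set $Ym$, with $Y$
as in Proposition \ref{prop:path}(c). So some source $\pi'$ is $0$-rich at
$(\sigma_0,s)$ for some $s>P_0$. By Proposition \ref{prop:path}(b) and openness,
some source $\pi''$ is $\frac1{10}$-rich at $(\sigma_1,s)$ for some
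$s>P(S^*,\sigma_1)$. We have $0\in U_{\pi'}$ and $1\in U_{\pi''}$. As $[0,1]$ is
connected, a finite chain of sets $U_\pi$, each meeting the next, leads from
$U_{\pi'}$ to $U_{\pi''}$.

We list the sources in this chain, repeating $\pi''$ at the end, and use openness
once more. We obtain sources $\pi_0,\ldots,\pi_q$ and triples
$(\cK_j,\tau_j,s_j)$, for $0\le j\le q$, such that
\begin{itemize}
\item $\cK_j=\cL_A$ for $j<q$, $\cK_q=S^*$, and $s_j>P(\cK_j,\tau_j)$ for all $j$;
\item $\pi_0$ is $0$-rich at $(\tau_0,s_0)$;
\item $\pi_{j-1}$ and $\pi_j$ are both $\frac1{10}$-rich at $(\tau_j,s_j)$ for
$1\le j\le q$.
\end{itemize}
Write $W_j=W_{\tau_j,s_j}$, and let $\mathcal A$ be the union of the supports of
the $\pi_j$. Let $R_0$ be the largest of the constants which Lemma
\ref{lem:count} gives for the triples; that lemma remains true when its constant
is increased. Put
$$R=R_0+\max\{d(p,a): a\in\mathcal A,\ p\text{ a gate of }a\}.$$

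{\em Step 2: a random product.} Given $C\ge R$, let $X_j$ and $\mu_j$ be as in
Lemma \ref{lem:count} for the $j$th triple. Choose $n_0\ge1$ so that
\begin{equation}\label{eq:tail}
\sum_{j=0}^q\ \sum_{g\in X_j,\ r(g)\ge n_0}e^{\mu_j(g)}\,W_j(g)<1 .
\end{equation}
Choose an integer $\kappa$ such that $r(a)\le\kappa$ and
$e^{\kappa-4}W_j(a)\ge1$ for all $a\in\mathcal A$ and all $j$. Put
$n_j=(10\kappa)^jn_0$ for $1\le j\le q$, and $n_*=n_q$. An index $i\ge1$ is in
{\em stage} $0$ if $i\le n_1$, in stage $j$ if $1\le j<q$ and $n_j<i\le n_{j+1}$,
and in stage $q$ if $i>n_q$.

Choose $a_1,a_2,\ldots$ independently, with $a_i$ distributed according to $\pi_j$
when $i$ is in stage $j$. Put $g_i=a_1\cdots a_i$. The numbers $r(g_i)$ are not
random, they increase strictly with $i$, and $\psi(g_i)\ge r(g_i)\ge i$. Since $M$
is free, $g_i$ determines $a_1,\ldots,a_i$.

Let $i$ be in stage $j$, and let $g$ be a possible value of $g_i$. If $j=0$, then
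richness and (\ref{eq:super}) give
$$\Pr(g_i=g)\le W_0(g).$$
If $j\ge1$, then all but at most $n_{j-1}$ of the factors come from $\pi_{j-1}$
or $\pi_j$. Since $r(g)\ge n_j=10\kappa n_{j-1}$, we obtain
$$\Pr(g_i=g)\le e^{r(g)/10+\kappa n_{j-1}}\,W_j(g)\le e^{r(g)/5}\,W_j(g).$$
Call an index $i\ge n_0$ in stage $j$ {\em bad} if $g_i\in X_j$ and either $j=0$
or $\mu_j(g_i)\ge r(g_i)/5$. Each $g$ is a possible value of at most one $g_i$.
So the probability that there is a bad index is at most the left side of
(\ref{eq:tail}). We fix an outcome with no bad index.

{\em Step 3: descent.} Let $i$ be in stage $j\ge1$, and suppose that two
$C$-geodesic words in $\cK_j$ pass within $R$ of $g_i$. Each has a prefix which is
a $C$-approximation to $g_i$. Since $i$ is not bad, each passes within $R_0$ of
more than four fifths of the gates of $g_i$. The factors $a_1,\ldots,a_{n_0}$ and
$a_i$ account for at most $\kappa(n_0+1)\le n_1/5\le r(g_i)/5$ gates. Hence both
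words pass within $R_0$ of a common gate arising from a factor $a_{i'}$ with
$n_0<i'<i$. Both then pass within $R$ of $g_{i'}$.

For (b), repeat this step until the index leaves stage $q$. For (a), take the two
words to be equal, and note that $\cL_A\subseteq\cK_j$ for all $j$. We can then
repeat the step until we reach an index $i\ge n_0$ in stage $0$. But then
$g_i\in X_0$, so $i$ is bad, which is a contradiction.
\ep

\subsection{Proof of Theorem \ref{thm:F}}

Suppose that an automaton with $Q$ states accepts a language of geodesics for
$(F,S)$. Let $R$ be given by Proposition \ref{prop:test} for
$A=\max\{A_0,\rho Q\}$. Put $K=4R+c$ and $C=K+3c$, and take the corresponding
$n_0$, $n_*$ and $g_i$. Choose $n\ge n_0$ so large that
\begin{equation}\label{eq:far}
n/\rho-1>\max_{i\le n_*}|g_i|+R+C,
\end{equation}
and put $g=g_n$. By Lemma \ref{lem:detour} there is $\nu>n$ such that an accepted
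word $w$ for $x_\nu g$ satisfies
\begin{equation}\label{eq:cost}
|g|+K<\ell(w)\le|g|+K+2c .
\end{equation}

Let $v$ be the shortest prefix of $w$ with $\psi(v)>\nu-\rho$, so that
$\ell(v)>n/\rho-1$. Insert a geodesic for $\bar v^{-1}x_\nu^{-1}\bar v$ after $v$.
By Lemma \ref{lem:ends}(b), this turns $w$ into a $C$-geodesic word $w'$ for $g$.
Apply Proposition \ref{prop:test}(b) to $w'$ and a geodesic $\gamma$ for $g$. For
some $i$ with $n_0\le i\le n_*$, the word $\gamma$ passes within $R$ of $g_i$, and
a prefix $w_1$ of $w'$ ends within $R$ of $g_i$. Since
$\ell(w_1)\le|g_i|+R+C$, the inequality (\ref{eq:far}) shows that $w_1$ is a
proper prefix of $v$. In particular it is geodesic. Since $\gamma$ passes within
$2R$ of $\bar w_1$, we have
\begin{equation}\label{eq:pinch}
\ell(w_1)+d(\bar w_1,g)\le|g|+4R .
\end{equation}

By Proposition \ref{prop:test}(a), $w_1\notin\cL_A$. So $w_1$ has a subword with
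$\psi<-\rho Q$. Lemma \ref{lem:pump}, with $\phi=-\psi$, gives $w=w_0yz$, where
$w_0y$ is a prefix of $w_1$, $\psi(y)<0$, and every $y^kz$ is geodesic. Put
$h=\overline{w_0y}$ and $\nu'=\nu-\psi(h)$. By the choice of $v$, we have
$\nu'\ge\rho$, and Lemma \ref{lem:ends}(a) shows that $h$ is rigid on $E_\nu$.
By (\ref{eq:conj}),
$$\bar z=h^{-1}x_\nu g=x_{\nu'}h^{-1}g .$$

For large $k$ we have $\psi(y^{-k})>\nu'-\rho$. By Lemma \ref{lem:ends}(b), we can
then insert at most $c$ letters into $y^{-k}$ to obtain a word for
$x_{\nu'}^{-1}\bar y^{-k}$. Taking inverses gives
$|\bar y^kx_{\nu'}|\le k\ell(y)+c$. Since $y^kz$ is geodesic,
$$k\ell(y)+\ell(z)=|\bar y^kx_{\nu'}h^{-1}g|\le k\ell(y)+c+d(h,g).$$
Together with (\ref{eq:pinch}), this yields
$$\ell(w)\le\ell(w_0y)+d(h,g)+c\le\ell(w_1)+d(\bar w_1,g)+c\le|g|+K,$$
which contradicts (\ref{eq:cost}).
\ep

\section{Cone types and shortlex languages}\label{sec:cones}

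Given an ordering of $S$, the {\em shortlex language} consists of the
lexicographically first geodesic representative of each group element.

\begin{cor}\label{cor:cones}
Let $G$ be Thompson's group $F$, or $H\wr\Z$ with $H$ nontrivial and finitely
generated. For every finite generating set of $G$, the set of all geodesic words
is not regular, no shortlex language is regular, and there are infinitely many
cone types.
\end{cor}

\bp The set of all geodesic words and the shortlex languages are languages of
geodesics, so Theorems \ref{thm:lamp} and \ref{thm:F} apply to them. If there
were finitely many cone types, the set of all geodesic words would be regular.
\ep

\end{document}
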